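\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ini}{\operatorname{in}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem 0.1}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title{The inverse Gr\"obner basis problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field, it is undecidable whether a given monomial ideal is the
initial ideal of a prime ideal. This is already so for ideals generated by
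square-free monomials of degree two whose quotient ring is Cohen-Macaulay of
dimension $14$.
\end{abstract}
\maketitle

\section*{Introduction}

Which monomial ideals are initial ideals of prime ideals? This is the form of
the \emph{inverse Gr\"obner basis problem} studied by Taylor \cite{T}.
Kalkbrener and Sturmfels \cite{KS} showed that the radical of such an ideal is
equidimensional and connected in codimension one, and Varbaro \cite{V} extended
their theorem to arbitrary fields. In the other direction, Dalbec realized the
skeleta of a simplex up to radical (see \cite{T}). Taylor used generic linkage
to realize, up to radical and over an extension field, every codimension two
monomial ideal with Cohen-Macaulay quotient. Her construction gives the ideal
itself when it is square-free and generated in one degree.

Square-free initial ideals have received much attention since Conca and Varbaro
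\cite{CV} proved that they retain the depth and regularity of a homogeneous
ideal. Later work on which of them occur has concentrated on necessary
conditions in the case of smooth projective varieties \cite{CDV,R}. We show
that for prime ideals no effective characterization exists. The difficulty is
present even among square-free Cohen-Macaulay ideals generated in one degree,
once the codimension is allowed to grow.

\begin{theorem}\label{thm:main}
Let $k$ be any field. No algorithm decides whether a given monomial ideal $I$
in a polynomial ring $R$ over $k$ is the initial ideal of a prime ideal of $R$
for some monomial order. This holds even if $I$ is generated by square-free
monomials of degree two and $R/I$ is Cohen-Macaulay of dimension $14$. For these
ideals the problem remains undecidable if the monomial order is part of the
input, or if the prime ideal may have coefficients in an extension field of $k$.
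\end{theorem}

The input is thus a finite graph, and the theorem applies to fields such as
$\mathbb C$ and $\mathbb F_2$, over which the solvability of polynomial equations
is decidable. As in \cite{T}, prime ideals need not be homogeneous. We make no
claim about the homogeneous problem or the problem up to radical, and we have not
tried to minimize the number $14$. The theorem is deduced from a more precise
statement, Theorem~\ref{thm:universal}, which encodes arbitrary equations over
the local ring $k[t]_{(t)}$ in the inverse problem. That statement also shows
that the answer for a fixed graph can depend on the characteristic, and that a
field extension can be unavoidable.

The proof has two main ingredients. The first is a way of forcing inequalities
between monomials, which is needed because the monomial order is unknown. The
second is a correspondence between configurations of subvarieties and prime
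ideals with a prescribed square-free initial ideal. Together they let us draw
points and lines over $k[t]$, and these encode arithmetic in the manner of von
Staudt and Mn\"ev \cite{Mn}.

Section 1 develops the constraints on the monomial order, and Section 2 the
correspondence with configurations. The main theorem is proved in Section 3.
Section 4 contains examples.

We first fix notation. Write $k[V]$ for the polynomial ring on a finite set $V$,
$\lm(f)$ for the largest monomial of $f$, and $\ini(P)$ for the initial ideal of
$P$. Monomials outside $\ini(P)$ are \emph{standard}. The \emph{normal form} of
$f$ is the linear combination of standard monomials congruent to $f$ modulo $P$.
Two nested ideals with the same initial ideal are equal, and so are two nested
initial ideals of the same ideal. Monomial orders are extended to Laurent
monomials. A \emph{weight order} is one given by positive real weights that are
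linearly independent over $\mathbb Q$. For such an order only finitely many
monomials lie below a given one. Every initial ideal of $P$ is its initial ideal
for some weight order, as one sees by perturbing the weights in
\cite[Proposition 1.11]{St}. An automorphism $v\mapsto v+f_v$ of $k[V]$ is
\emph{triangular} if all monomials of $f_v$ are smaller than $v$. It preserves
the leading term of every polynomial.

All simplicial complexes $\Delta$ on $V$ are \emph{flag}: the faces are the sets
of pairwise adjacent vertices. Thus $I_\Delta\subseteq k[V]$ is generated by the
products of two distinct non-adjacent vertices. A set of vertices is
\emph{connected} if it induces a connected graph. A \emph{ridge} of a pure
complex is a face with one vertex fewer than a facet. It is \emph{free} if it
lies in exactly one facet and \emph{thin} if it lies in exactly two. We write
$\pp_\sigma$ for the ideal generated by the variables outside $\sigma$. We use two
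known facts. If $I_\Delta$ is the initial ideal of a prime ideal, then $\Delta$
is pure \cite{KS,V}. If $\Delta$ is Cohen-Macaulay, then so are its links, and
hence any two facets containing a face $\sigma$ are joined by a sequence of facets
containing $\sigma$ in which consecutive members share a ridge
\cite[Chapter 5]{BH}.

\section{Constraints on the monomial order}

In this section $<$ is a weight order and $P\subseteq k[V]$ is an ideal with
$\ini_<(P)=I_\Delta$. The first lemma restricts the terms of a Gr\"obner basis of
$P$. It is an elementary counterpart of the multigraded description of first
order deformations of Stanley-Reisner rings by Altmann and Christophersen
\cite{AC}.

\begin{lemma}\label{lem:ratio}
Let $M$ be a set of minimal monomial generators of $I_\Delta$, and let $\cS$ be a
set of Laurent monomials closed under products. Assume that $M$ contains all the
minimal generators or that $\cS=\emptyset$. For a variable $v$ and a monomial
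$\mu$ set
\[
N(v,\mu)=\{p\in V: pv\in M \text{ and } p\mu \text{ is standard}\}.
\]
Then one of the following holds.
\begin{enumerate}
\item After applying a triangular automorphism to $P$, we have $n/m\in\cS$ for
every $m\in M$ and every monomial $n$ in the normal form of $m$.
\item There is a fraction $\mu/v<1$ in lowest terms, not in $\cS$, such that
$\mu$ is standard, $v\in V$, and $N(v,\mu)$ has at least two connected
components.
\item There is a fraction $\mu/(vv')<1$ in lowest terms, not in $\cS$, such that
$\mu$ is standard, $vv'\in M$, $N(v,\mu)\subseteq\{v'\}$ and
$N(v',\mu)\subseteq\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the fractions $n/m$ in (1) the \emph{ratios} of $P$. They are smaller than
$1$ and belong to a finite set that does not depend on $P$. Suppose (1) fails.
Apply a triangular automorphism for which the largest ratio $\delta$ outside
$\cS$ is as small as possible.

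Let $\cN$ consist of the Laurent monomials smaller than $\delta$ and the elements
of $\cS$ smaller than $1$. Then $\delta\notin\cN$, every other ratio is in $\cN$,
and the product of any two elements of $\cN\cup\{\delta\}$ is in $\cN$. For a
monomial $n$, let $W_n$ be the span of the monomials in $n\cN$. We note:
\begin{equation}\label{eq:nf}
\begin{minipage}{0.85\textwidth}
The normal form of an element of $W_n$ lies in $W_n$. So does the normal form of
$\delta n$, if $\delta n$ is a non-standard monomial.
\end{minipage}
\end{equation}
If $\cS=\emptyset$, this is because reduction decreases monomials. Otherwise it
is because each reduction step replaces a monomial by a combination of its
multiples by elements of $\cN\cup\{\delta\}$.

For $m\in M$ let $c_m$ be the coefficient of $\delta m$ in the normal form of
$m$. Some $c_m$ is non-zero, and $c_m=0$ unless $\delta m$ is a standard
monomial. If $m$ divides $n$, then $n-c_m\delta n\in P+W_n$. So if $\delta n$ is
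standard, \eqref{eq:nf} shows that $c_m$ is its coefficient in the normal form of
$n$. Therefore
\begin{equation}\label{eq:syz}
c_m=c_{m'}\quad\text{if $m,m'\in M$ divide $n$ and $\delta n$ is a standard
monomial.}
\end{equation}
Since $\delta<1$ and some $\delta m$ is standard, in lowest terms either
$\delta=\mu/v$, or $\delta=\mu/(vv')$ with $vv'\in M$. In both cases $\mu$ is
standard.

If $\delta=\mu/(vv')$, then $c_m\ne0$ exactly for $m=vv'$. A vertex $p\neq v'$ in
$N(v,\mu)$ would contradict \eqref{eq:syz} with $n=pvv'$. By symmetry (3) holds.

Let $\delta=\mu/v$. The $m\in M$ with $\delta m$ standard are the $pv$ with
$p\in N(v,\mu)$. If $p,p'\in N(v,\mu)$ are adjacent, then $pp'\mu$ is standard
because $\Delta$ is flag, so $c_{pv}=c_{p'v}$ by \eqref{eq:syz}. Unless (2)
holds, these coefficients therefore have a common value $c$. The triangular
automorphism $\theta\colon v\mapsto v+c\mu$ preserves each $W_m$. For every
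$m\in M$, the ideal $\theta(P)$ then contains an element of
$m+c'_m\delta m+W_m$, where $c'_m=0$ unless $\delta m$ is a non-standard
monomial. Using these elements, \eqref{eq:nf} holds for $\theta(P)$ as well. Hence
all ratios of $\theta(P)$ lie in $\cN$. This contradicts the failure of (1) or the
choice of $\delta$.
\end{proof}

The first consequence produces inequalities from the primality of $P$.

\begin{prop}\label{prop:sep}
Let $V$ be the disjoint union of $U_0,U_1,U_2$, with no edge between $U_1$ and
$U_2$, and let $v_i\in U_i$ for $i=1,2$. Assume that for $i=1,2$ and every face
$\sigma\subseteq U_0$, the set $\{p\in U_i:\sigma\cup\{p\}\in\Delta\}$ is
connected and contains $v_i$. If $P$ is prime, there is a standard monomial
$\mu\in k[U_0]$ such that $\mu<v_1v_2$ and $p\mu\in I_\Delta$ for all
$p\in(U_1\cup U_2)\setminus\{v_1,v_2\}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:ratio} with $M=\{vv':v\in U_1,\ v'\in U_2\}$ and
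$\cS=\emptyset$. In case (1) we get $v_1v_2\in P$, which is impossible since $P$
is prime and contains no variable. In case (2), say $v\in U_2$. If $\mu$ involves
a variable of $U_2$, then $N(v,\mu)$ is empty. If $\mu$ involves a variable of
$U_1$, that variable lies in $N(v,\mu)$ and is adjacent to its other members. If
$\mu\in k[U_0]$, then $N(v,\mu)$ is connected by hypothesis. So (2) is impossible.

Hence (3) holds, with $v\in U_1$ and $v'\in U_2$. For $p\in U_1\cup U_2$, the
monomial $p\mu$ can be standard only if $p\in\{v,v'\}$. Neither $v$ nor $v'$
divides $\mu$, so $\mu\in k[U_0]$. The hypothesis now gives $v=v_1$ and $v'=v_2$.
\end{proof}

The second consequence replaces $<$ by an elimination order.

\begin{prop}\label{prop:lex}
Let $\Delta$ be pure and $H\subseteq V$. Assume that no thin ridge meets $H$, and
that $v<y$ whenever $v\notin H$ is adjacent to $y\in H$. Let $\prec$ compare the
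$H$-parts of monomials lexicographically, with the variables ranked as in $<$,
and break ties by $<$. After applying an automorphism to $P$ that is triangular
for $<$, we have $\ini_\prec(P)=I_\Delta$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:ratio} to all the minimal generators, with
$\cS=\{\epsilon:\epsilon\prec1\}$. In case (1) we get
$\ini_\prec(P)\supseteq I_\Delta$, and hence equality. We exclude the other cases.

In case (2), every variable of $\mu$ is adjacent to $v$. Otherwise it would lie
in $N(v,\mu)$ and be adjacent to all other members of this set. Every variable of
$\mu$ is also smaller than $v$. If $v\in H$, this gives $\mu\prec v$. If
$v\notin H$, the hypothesis shows that $\mu$ involves no variable of $H$, and
again $\mu\prec v$. This contradicts $\mu/v\notin\cS$.

In case (3), the monomial $v'\mu$ is standard, since a variable of $\mu$ not
adjacent to $v'$ would lie in $N(v',\mu)\subseteq\{v\}$. Choose a facet
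containing its support, and remove $v'$ to get a ridge $\rho$. Since
$N(v,\mu)\subseteq\{v'\}$, every vertex of $\rho$ is adjacent to $v$, so
$\rho\cup\{v\}$ is a second facet. A third facet $\rho\cup\{p\}$ would give
$p\in N(v,\mu)$. Thus $\rho$ is thin and $\mu$ involves no variable of $H$. It
follows that $\mu\prec vv'$, a contradiction.
\end{proof}

\section{Gr\"obner bases and configurations}

\begin{defin}
A \emph{configuration} on a set of variables $\tau$ is a finite poset
$(\Pi,\sqsubseteq)$ with a least element $u$, together with a \emph{type}
$T_y\subseteq\tau$ for each $y\in\Pi$. We require that $T_u=\emptyset$, and that
$T_{y'}$ is obtained by adding one variable to $T_y$ whenever $y'$ covers $y$. The
\emph{rank} of $y$ is $|T_y|$.

A \emph{family} is a non-empty set consisting of all the covers of a given element
that have a given type. It is \emph{simple} if the elements below each member form
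a chain. The configuration is \emph{thick} if every one-element subset of $\tau$
occurs as a type, every family has at least two members, and no interval of length
two has exactly two interior elements.

A \emph{realization} of $\Pi$, for a monomial order on $k[\tau]$, is a collection
of ideals $K_y\subseteq k[\tau]$ such that $\ini(K_y)=\gen{T_y}$, and
$K_y\subseteq K_{y'}$ for $y\sqsubseteq y'$. It is \emph{faithful} if the members
of each family have distinct ideals, and \emph{weakly faithful} if the members of
each simple family do.
\end{defin}

Note that an ideal whose initial ideal is generated by variables is carried onto
that initial ideal by a triangular automorphism. In particular it is prime.

Let $\tau$ be a ridge of a pure complex $\Delta$ on $V$, and let $\Pi$ be a
configuration on $\tau$. Define the complex $\Delta[\Pi]$ on $V\sqcup\Pi$ by adding
to $\Delta$ the faces
\[
Y\cup\sigma,\qquad Y\text{ a non-empty chain in }\Pi,\quad
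\sigma\subseteq\tau\setminus T_{\max Y}.
\]
It is flag. Its new facets are the sets $Y\cup(\tau\setminus T_y)$, where $Y$ is a
saturated chain from $u$ to $y$. So it is pure, of the same dimension as $\Delta$.
These faces have the same shape as those of the augmented Bergman complex of a
matroid \cite{BHMPW}.

\begin{lemma}\label{lem:comb}
{\rm(1)} If $\Pi$ is thick, no thin ridge of $\Delta[\Pi]$ meets $\Pi$.

{\rm(2)} Suppose all ranks are at most three and the open interval $(u,y)$ is
connected for each $y$ of rank three. If $\Delta$ is Cohen-Macaulay, so is
$\Delta[\Pi]$.
\end{lemma}

\begin{proof}
(1) Let $Y\cup\sigma$ be a ridge with $Y\ne\emptyset$. If $u\notin Y$, the only
facet containing it is obtained by adding $u$. If $u\in Y$ and $Y$ is not
saturated, the facets containing it correspond to the interior elements of an
interval of length two. Otherwise $Y$ is a saturated chain from $u$ to some $y$,
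and $\sigma=\tau\setminus(T_y\cup\{a\})$ for some $a\in\tau\setminus T_y$. A facet
is then obtained by adding $a$ or a cover of $y$ of type $T_y\cup\{a\}$. In no case
are there exactly two choices.

(2) Add the elements of $\Pi$ in order of rank. When $y$ is added, its link
$\Lambda$ is a simplex, or the join of a simplex with a set of points or with a
connected graph. So $\Lambda$ is Cohen-Macaulay, of dimension $\dim\Delta-1$. The
new Stanley-Reisner ring maps onto the previous one with kernel
$y\,k[\Lambda][y]$. Both ends of this short exact sequence are Cohen-Macaulay of
the same dimension, so the middle term is too.
\end{proof}

We next build a prime ideal from a faithful realization, one variable at a time.
Two lemmas are needed.

\begin{lemma}\label{lem:dvr}
Let $P\subseteq Q$ be prime ideals of $S=k[V]$ with $\ini(P)=I_\Delta$ and
$\ini(Q)=\pp_\rho$, where $\rho$ is a free ridge of $\Delta$. Then $(S/P)_Q$ is a
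discrete valuation ring.
\end{lemma}

\begin{proof}
After a triangular automorphism, $Q=\pp_\rho$. Let $F$ be the facet containing
$\rho$. Each $v\notin F$ is non-adjacent to some $p_v\in\rho$. Choose $g_v\in P$
with leading monomial $p_vv$, and write
$g_v\equiv\sum_{v'\notin\rho}a_{vv'}v'$ modulo $Q^2$, with $a_{vv'}\in k[\rho]$. In
row $v$ of the square matrix $(a_{vv'}v')_{v,v'\notin F}$, the largest monomial is
$p_vv$, and it occurs only on the diagonal. Hence the determinant is non-zero. By
Nakayama's lemma the maximal ideal of $(S/P)_Q$ is generated by the one variable in
$F\setminus\rho$. This local domain is not a field, so it is a discrete valuation
ring.
\end{proof}

The second lemma reverses a geometric vertex decomposition in the sense of Knutson,
Miller and Yong \cite{KMY}. Klein and Rajchgot \cite{KR} related such
decompositions to liaison, and here this step does the job that generic linkage
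does in \cite{T}.

\begin{lemma}\label{lem:pole}
Let $P$ be a prime ideal of a polynomial ring $S$ with a monomial order. Let
$C=Q_1\cap\dots\cap Q_r$, where the $Q_i$ are primes containing $P$ and each
$(S/P)_{Q_i}$ is a discrete valuation ring. Let $\cZ$ be a finite set of primes
containing $P$, none contained in any $Q_i$. Order the monomials of $S[y]$ by
comparing their degrees in $y$ first. Then there is a prime $P'\subseteq S[y]$ with
\[
\ini(P')=\gen{\ini(P),\ y\cdot\ini(C)}
\]
such that the following hold for every $Z\in\cZ$.
\begin{enumerate}
\item $P'\subseteq\gen{Z,y}$.
\item If $C\subseteq Z$, then $P'\subseteq ZS[y]$.
\item If $C\not\subseteq Z$, then $(S[y]/P')_{\gen{Z,y}}=(S/P)_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=S/P$, and let $W$ be the complement in $B$ of the images of the $Q_i$. The
ring $B_W$ is a semilocal Dedekind domain, so $CB_W=\pi B_W$ for some $\pi\in B$.
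Choose $w\in W$ with $wC\subseteq\pi B$. By prime avoidance, choose $s\in S$ lying
in every $Z\in\cZ$ and in no $Q_i$. The fraction $\eta=sw/\pi$ has a pole at each
$Q_i$, and $\eta C\subseteq sB$. Let $P'$ be the kernel of $S[y]\to B[\eta]$,
$y\mapsto\eta$. It is prime and $P'\cap S=P$. For each $c\in C$ it contains an
element $cy-sg_c$ with $g_c\in S$.

Let $f_ey^e+\dots+f_0\in P'$ with $f_j\in S$ and $e\ge1$. If $f_e\notin Q_i$, then
$f_e\eta^e$ has smaller valuation at $Q_i$ than all the other terms, which is
impossible. So $f_e\in C$. This gives the formula for $\ini(P')$. By induction on
$e$ it also shows that $P'$ is generated by $P$ and the elements $cy-sg_c$.
Statements (1) and (2) follow. If $c\in C\setminus Z$, then $\eta=sg_c/c$ lies in
the maximal ideal of $B_Z$, which gives (3).
\end{proof}

\begin{theorem}\label{thm:build}
Let $P\subseteq k[V]$ be a prime ideal with $\ini(P)=I_\Delta$, and let $\tau$ be a
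free ridge with $P\subseteq\pp_\tau$. Let $\Pi$ be a configuration on $\tau$ having
a faithful realization for the given order. List $\Pi$ as $y_1,y_2,\ldots$ by
non-decreasing rank. Extend the order by first comparing $\Pi$-parts
lexicographically, with later variables larger. Then there is a prime ideal
$P'\subseteq k[V\cup\Pi]$ with $\ini(P')=I_{\Delta[\Pi]}$. Moreover
$P'\subseteq\pp_{\tau'}$ for each ridge $\tau'\ne\tau$ of $\Delta$ with
$P\subseteq\pp_{\tau'}$.
\end{theorem}

\begin{proof}
Put $S_i=k[V][y_1,\dots,y_i]$, and let $\Delta_i$ be the subcomplex of $\Delta[\Pi]$
induced on these variables. Call $(y,Y)$ a \emph{pair at stage $i$} if $y=y_j$ with
$j>i$ and $Y\subseteq\{y_1,\dots,y_i\}$ is a possibly empty chain of elements
strictly below $y$. Call the pair \emph{full} if $|Y|$ is the rank of $y$. Set
\[
Z_i(y,Y)=K_yS_i+\pp_{\tau\cup Y}\subseteq S_i.
\]
This ideal is prime. Its dimension is at most $|\tau|$, with equality exactly for
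full pairs. It determines $Y$ and $K_y$. Since the realization is faithful, distinct
full pairs therefore have distinct ideals.

We construct primes $P_i\subseteq S_i$ with initial ideal $I_{\Delta_i}$ such that:
\begin{itemize}
\item[(a)] $P_i$ is contained in all the $Z_i(y,Y)$, and in the ideals
$\pp_{\tau'}\subseteq S_i$ for $\tau'$ as in the statement;
\item[(b)] the localization of $S_i/P_i$ at $Z_i(y,Y)$ is a discrete valuation ring
for each full pair.
\end{itemize}
Take $P_0=P$. The only full pair at stage $0$ is $(u,\emptyset)$, and
Lemma~\ref{lem:dvr} gives (b).

Given $P_i$, put $y=y_{i+1}$. Apply Lemma~\ref{lem:pole}, taking for the $Q$'s the
ideals of the full pairs $(y,Y)$. Take for $\cZ$ the ideals of the pairs $(y',Y')$
with $y'\ne y$, together with the $\pp_{\tau'}$. Each member of $\cZ$ has dimension
at most $|\tau|$ and differs from all the $Q$'s, so it is contained in none of them.
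A triangular automorphism of $k[\tau]$ carrying $K_y$ to $\gen{T_y}$ carries $C$ to
the ideal of the link of $y$ in $\Delta_{i+1}$. Hence the resulting prime $P_{i+1}$
has initial ideal $I_{\Delta_{i+1}}$.

Part (1) of the lemma gives (a) for the $\pp_{\tau'}$ and for the pairs $(y',Y')$ at
stage $i+1$ with $y\notin Y'$. If such a pair is full, then $Z_i(y',Y')$ has the same
dimension as the $Q$'s and so does not contain $C$. Part (3) then gives (b).

Now suppose $y\in Y'$. Then $y=\max Y'$ and $K_y\subseteq K_{y'}$. Extending
$Y'\setminus\{y\}$ to a maximal chain strictly below $y$, we see that
$Z_i(y',Y'\setminus\{y\})$ contains one of the $Q$'s. So part (2) gives (a). If the
pair is full, the initial ideal of $Z_{i+1}(y',Y')$ is $\pp_\rho$, where
$\rho=Y'\cup(\tau\setminus T_{y'})$. No element above $y$ is a vertex of
$\Delta_{i+1}$, so the only facet of $\Delta_{i+1}$ containing the ridge $\rho$ is
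$Y'\cup(\tau\setminus T_y)$. Lemma~\ref{lem:dvr} gives (b). Finally take
$P'=P_{|\Pi|}$.
\end{proof}

The next theorem goes in the opposite direction. It applies to an arbitrary prime
ideal with the given initial ideal, and assumes very little about the order.

\begin{theorem}\label{thm:extract}
Let $\Delta$ be a Cohen-Macaulay complex on $V$, let $\tau$ be a free ridge lying in
the facet $\tau\cup\{z\}$, and let $\Pi$ be a thick configuration on $\tau$. Suppose
that $I=I_{\Delta[\Pi]}$ is the initial ideal of a prime ideal $P$ for a weight order
$<$, and that at least two variables of $\tau$ are larger than $z$. Then $\Pi$ has a
weakly faithful realization for $<$.
\end{theorem}

\begin{proof}
\emph{Step 1: $u$ is larger than every variable of $\tau$.}
We apply Proposition~\ref{prop:sep} with $U_0=\tau$, $U_1=V\setminus\tau$, $U_2=\Pi$,
$v_1=z$ and $v_2=u$. The hypothesis on $U_2$ holds because $u$ is adjacent to all
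other vertices of $\tau\cup\Pi$. For $\sigma\subseteq\tau$, the facets of $\Delta$
containing $\sigma$ are joined through shared ridges. A shared ridge differs from
$\tau$ and therefore meets $U_1$. This gives the hypothesis on $U_1$.

We obtain a monomial $\mu<zu$ in $k[\tau]$ with $y\mu\in I$ for every $y$ of rank
one. Each $\{a\}\subseteq\tau$ is the type of such a $y$, so every $a\in\tau$ divides
$\mu$. Given $a\in\tau$, choose $a'\in\tau\setminus\{a\}$ with $a'>z$. Then
$aa'\le\mu<zu$, and so $a<u$.

\emph{Step 2: passing to an elimination order.}
Put $H=\{y\in\Pi:y\ge u\}$. By Step 1 and Lemma~\ref{lem:comb}(1),
Proposition~\ref{prop:lex} applies. We may therefore assume that $\ini_\prec(P)=I$
for the order $\prec$ defined there. Let $W$ consist of the variables outside $H$
and an initial segment of $(H,<)$. The prime $P\cap k[W]$ has initial ideal
$I\cap k[W]$. So the subcomplex induced on $W$ is pure. Since it contains $\Delta$,
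its facets are facets of $\Delta[\Pi]$.

Every facet meeting $\Pi$ contains $u$. Taking the segment to be empty, we conclude
that $H=\Pi$. Similarly, if the elements below $y\in\Pi$ form a chain, then they lie
in every facet through $y$. Taking the segment to end at $y$, we conclude that they
are all smaller than $y$ for $<$.

\emph{Step 3: the realization.}
We use a version of Green's partial elimination ideals \cite{G}. For a non-empty chain
$Y$, let $m_Y$ be the product of its elements. Let $J_Y$ be the ideal of all
$c\in k[V]$ for which $P$ contains an element
\[
c\,m_Y+(\text{terms whose $\Pi$-part is lexicographically smaller than }m_Y).
\]
Then $J_Y\subseteq J_{Y'}$ for $Y\subseteq Y'$, and
\[
\ini(J_Y)=(I:m_Y)\cap k[V]=\pp_{\tau\setminus T_{\max Y}}.
\]
Write $J_y=J_{\{y\}}$. If $y\sqsubset y'$, then $J_{y'}\subseteq J_{\{y,y'\}}$, and
these two ideals have the same initial ideal. So they are equal, and
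$J_y\subseteq J_{y'}$. Put $K_y=J_y\cap k[\tau]$. The reduced Gr\"obner basis of $J_y$
consists of elements $v-f_v$ with $f_v\in k[\tau\setminus T_y]$. Hence
$\ini(K_y)=\gen{T_y}$, and the $K_y$ form a realization. Comparing initial ideals also
gives $J_y=J_u+K_yk[V]$.

\emph{Step 4: weak faithfulness.}
Suppose that some ideal is assigned to more than one member of a simple family. Let
$y<y'$ be the two smallest members to which it is assigned. Let $Y$ be the chain of
elements strictly below them, and put
\[
\sigma=\tau\setminus T_y,\qquad J=J_y=J_{y'},\qquad
\Pi_0=\{v\in\Pi:v<y\},\qquad R=k[V\cup\Pi_0].
\]
By Step 2, $Y\subseteq\Pi_0$. The fraction field of $k[V]/J$ is $\kappa=k(\sigma)$.
Denote by a bar the map $k[V\cup\Pi]\to\kappa[\Pi]$, and order $\kappa[\Pi]$
lexicographically. The ideal
\[
C=\{c\in R: cy\in P+R\}
\]
contains $J$ and $P\cap R$, and $\ini(C)=(I:y)\cap R$.

We claim that the ideal $\overline C$ of $\kappa[\Pi_0]$ generated by the image of $C$
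has initial ideal $\gen{\Pi_0\setminus Y}$. An element $v\in\Pi_0\setminus Y$ is
either incomparable with $y$ or above $y$. Accordingly $\ini(C)$ contains $v$, or
contains $av$ for some $a\in\sigma$. As $\sigma$ is disjoint from $\ini(J)$, we get
$v\in\ini(\overline C)$. On the other hand, clearing denominators and reducing modulo
$J$ shows that each non-zero element of $\overline C$ is a $\kappa$-multiple of an
element of $C\cap k[\sigma\cup\Pi_0]$. Since $\sigma\cup Y\cup\{y\}$ is a face, its
leading monomial is not a monomial in $Y$. This proves the claim.

Thus $\overline C$ is the kernel of a $\kappa[Y]$-algebra map
$\psi\colon\kappa[\Pi_0]\to\kappa[Y]$, where all monomials of $\psi(v)$ are smaller
than $v$ for $v\notin Y$. The same construction for $y'$ gives a map $\psi'$ whose
domain contains $\kappa[\Pi_0][y]$. Both maps kill the image of $P\cap R$, and $\psi'$
kills the image of $P\cap R[y]$.

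We show next that $\psi=\psi'$ on $\kappa[\Pi_0]$. If not, choose $v\in\Pi_0$ with
$\psi(v)\ne\psi'(v)$ so that $\delta=\lm(\psi(v)-\psi'(v))/v$ is largest. Then
$v\notin Y$. There is $g\in P\cap R$ such that $\lm(\bar g)$ is $v$, or is $pv$ with
$p\in Y$. Indeed, if $v$ is incomparable with some $p\in Y$, take $g$ with leading
monomial $pv$. Otherwise $v$ lies above $\max Y$. In that case $J_v\subseteq J$ would
give $T_v\subseteq T_y$, so $v$ would belong to the family and $J_v=J$, contrary to
the choice of $y$. So $J_v\not\subseteq J$, and the definition of $J_v$ supplies $g$.

For a monomial $m$ in $\Pi_0$, replacing $\psi$ by $\psi'$ one factor at a time shows
that all monomials of $\psi(m)-\psi'(m)$ are at most $\delta m$. For $m=\lm(\bar g)$,
the monomial $\delta m$ does occur. Hence $\psi(\bar g)\ne\psi'(\bar g)$, which is
absurd since both are zero.

Finally, the prime $P_1=P\cap R[y]$ has a square-free initial ideal for $\prec$, so it
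is generated by elements $cy+g$ with $c\in C$ and $g\in R$. We have
$\psi(\bar c)=0$, and applying $\psi'$ to $\bar cy+\bar g$ gives $\psi(\bar g)=0$.
Therefore $P_1\subseteq QR[y]$, where $Q$ is the kernel of the map $R\to\kappa[Y]$
induced by $\psi$. The inclusion is strict, because $J\subseteq Q$ and
$z\in\ini(J)\setminus I$. However,
\[
\dim R[y]/QR[y]\ \ge\ |\sigma|+|Y|+1=|\tau|+1=\dim R[y]/P_1 .
\]
This contradicts the primality of $P_1$.
\end{proof}

\section{Undecidability in dimension fourteen}

For a field $k$ put $\cO_k=k[t]_{(t)}$. A \emph{system} consists of an integer $n\ge2$
and a set $E\subseteq\{0,\dots,n\}^4$. It is \emph{solvable over $k$} if there are
pairwise distinct $\xi_0,\dots,\xi_n\in\cO_k$ such that
\[
\xi_0=0,\qquad\xi_1=1,\qquad\xi_2=t,\qquad
\xi_i\xi_j+\xi_h=\xi_l\quad\text{for all }(i,j,h,l)\in E.
\]
We always include in $E$ the quadruples $(0,j,l,l)$, $(i,0,l,l)$, $(i,1,0,i)$ and
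$(1,j,0,j)$, which impose no condition.

The following form of Hilbert's tenth problem is essentially known. The
characteristic zero argument is Denef's \cite{De}; see also \cite{MB}. The argument in
positive characteristic follows the method of Pheidas \cite{P2}; see also \cite{ES}.
We include a proof because we need it to be uniform in the field.

\begin{prop}\label{prop:h10}
Let $k$ be a field. No algorithm accepts every system that is solvable over $k$ and
rejects every system that is solvable over no extension field of $k$.
\end{prop}

\begin{proof}
Consider an existential sentence built from polynomial equations and inequations with
coefficients in $\mathbb Z[t]$. We can compute from it a finite list of systems such
that, for every field $L$, the sentence holds in $\cO_L$ if and only if one of the
systems is solvable over $L$. To do so, write the sentence as a disjunction of
conjunctions, move negative terms to the other side, and give each subexpression its
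own unknown. Each conjunction then consists of conditions $\xi_i\xi_j+\xi_h=\xi_l$ and
$\xi_i\ne\xi_j$. Now run through the partitions of the unknowns that separate $0,1,t$
and the pairs required to differ, and identify the unknowns in each block.

It is therefore enough to translate each instance of an undecidable problem into a
sentence that, for every $L\supseteq k$, holds in $\cO_L$ exactly when the instance has
a positive answer. Write $\cO=\cO_L$.

\emph{Characteristic zero.} Let $g(X)=X+X^3+X^4$. The curve $\eta^2=g(t)$ is an affine
model of the elliptic curve $y^2=x^3+x+1$, via $x=1/t$ and $y=\eta/t^2$. The origin is
the point $t=\eta=0$, and $\eta$ is a local parameter there. The $j$-invariant
$6912/31$ is not an algebraic integer, so every endomorphism is multiplication by an
integer. If $X\in t\cO$ and $Y\in\cO$ satisfy $g(t)Y^2=g(X)$, then
$(t,\eta)\mapsto(X,\eta Y)$ is a morphism fixing the origin. It is thus multiplication
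by some integer $m$, and its derivative at the origin gives $Y(0)=m$. Conversely,
multiplication by $m$ commutes with $\eta\mapsto-\eta$ and so has this form. Hence an
integer polynomial $\Phi$ has an integer zero if and only if the equations
\[
g(t)Y_i^2=g(tX_i)\quad(1\le i\le r),\qquad \Phi(Y_1,\dots,Y_r)=tU
\]
have a solution in $\cO$. The existence of an integer zero is undecidable \cite{Ma}.

\emph{Characteristic $p>0$.} For $m,m'\in\mathbb N$ write $m\mid_pm'$ if $m'=p^sm$ for
some $s\ge0$. By \cite{P1}, the positive existential theory of
$(\mathbb N;0,1,+,\mid_p)$ is undecidable. Represent $m$ by any non-zero element of
$\cO$ vanishing to order $m$ at $t=0$. Then $0$ and $1$ are represented by $1$ and $t$,
addition corresponds to multiplication, and equality corresponds to mutual
divisibility. The relation $m\mid_pm'$ holds exactly when $m=m'=0$, or $m,m'$ have
representatives $x,y\in t\cO$ with $y=x^{p^s}$ for some $s\ge0$.

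Put $h(X)=X^{p^3}-X$. For non-zero $x,y\in t\cO$, we claim that $y=x^{p^s}$ for some
$s\ge0$ if and only if $y\in x\cO$ and both
\begin{equation}\label{eq:AS}
\frac1{h(y)}-\frac1{h(x)}\qquad\text{and}\qquad\frac y{h(y)}-\frac x{h(x)}
\end{equation}
lie in $\{w^p-w:w\in L(t)\}$. After writing each $w$ as a fraction and clearing
denominators, this is an existential condition over $\cO$. So the claim finishes the
proof.

Necessity follows from $r(x^p)=r(x)^p$ for $r\in\mathbb F_p(X)$. For sufficiency we may
assume that $L$ is algebraically closed. Write $x=f^{p^i}$ and $y=g^{p^j}$, where
$f,g\colon\mathbb P^1\to\mathbb P^1$ are separable. By the same identity, the condition
on \eqref{eq:AS} holds with $f,g$ in place of $x,y$. We show that $f=g$. By symmetry
assume $D=\deg f\ge\deg g$.

The set $\mathbb F_{p^3}$ has at least $8D$ preimages under $f$, counted with
multiplicity. By the Riemann-Hurwitz formula, ramification points of $f$ account for at
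most $4D-4$ of them, and $g$ has at most $2D-2$ ramification points. So there are more
than $2D$ points at which $h(f)$ vanishes and both maps are unramified. At such a point
the two differences have poles of order at most one. The order of a pole of $w^p-w$ is
divisible by $p$, so both are regular. Hence $h(g)$ vanishes and $(g-f)/h(g)$ is
regular there, so $g-f$ vanishes there. As $\deg(g-f)\le2D$, we get $f=g$. Finally,
$y\in x\cO$ gives $j\ge i$.
\end{proof}

We now associate a complex $\Delta_E$ to a system $E$. Let $\Gamma$ be the join of three
paths
\[
a_j-b_j-c_j-d_j\qquad(j=1,2,3)
\]
with the simplex on $\Sigma=\{z_1,z_2,z_3,t,x_0,x_1,x_2,x_3\}$. It is Cohen-Macaulay and
its facets have $14$ vertices. The paths will give upper bounds on $x_1$ and $x_3$ in the
monomial order. Consider the facets
\[
F=\Sigma\cup\{b_1,c_1,b_2,c_2,b_3,c_3\},\qquad
F'=\Sigma\cup\{c_1,d_1,c_2,d_2,c_3,d_3\}.
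\]
The six ridges $F\setminus\{z_i\}$ and $F'\setminus\{z_i\}$ are free. We define a
configuration on each of them.

Let $\tau$ be one of these ridges. Elements of rank one are named by formal expressions,
and the type of such an element is the first variable in its expression. A
\emph{pencil} is an element of rank two. It is named by the list of elements it covers,
and its type is the union of their types. To begin, take an element $a$ of rank one for
each variable $a\in\tau$. Then take an element $p-q$ of rank one and a pencil
$[\,q,\ p,\ p-q\,]$ for each pair $(p,q)$ in the list
\begin{equation}\label{eq:links}
\begin{aligned}
&(c_1,x_3),\ (x_0,b_1),\ (c_2,x_1),\ (x_0,b_2),\ (t,b_3)&&\text{if }\tau\subseteq F,\\
&(x_0,d_1),\ (c_3,d_2),\ (t,d_3)&&\text{if }\tau\subseteq F'.
\end{aligned}
\end{equation}

If $\tau\subseteq F$, we add more. Let $e_0=0$ and let $e_1,\dots,e_n$ be symbols. For
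$0\le i,j,h\le n$ take the elements of rank one
\begin{gather*}
X_j=x_2-e_jx_1,\qquad G_{ih}=x_3-e_ix_2-e_1e_hx_1,\\
A_1=x_1-x_0,\quad A_2=x_1-tx_0,\quad A_3=x_2-e_2x_0,\quad A_4=x_2-e_1x_1+t.
\end{gather*}
Here $X_0$ and $G_{00}$ are the elements $x_2$ and $x_3$ already present. Take the
following pencils.
\begin{itemize}
\item[(P1)] $[\,x_1,\ X_0,\dots,X_n\,]$.
\item[(P2)] $[\,x_1,\ G_{i0},\dots,G_{in}\,]$ for each $i$.
\item[(P3)] $[\,X_j,\ \text{all }G_{ih}\text{ with }(i,j,h,l)\in E\,]$ for each pair
$(j,l)$ for which this list has at least three members.
\item[(P4)] $[\,x_0,x_1,A_1,A_2\,]$, \ $[\,x_0,x_2,A_3\,]$, \ $[\,A_1,X_2,A_3\,]$, \
$[\,A_2,X_1,A_3\,]$.
\item[(P5)] $M_0=[\,t,X_0,X_2\,]$, \ $M_1=[\,t,X_1,A_4\,]$, \ $M_2=[\,t,x_1,A_2\,]$.
\end{itemize}
Take also three elements $N,N_0,N_1$ of type $\{t,x_3\}$ that cover only $t$. Last, take
three elements of rank three:
\[
B_0\text{ covers }M_0,N,N_0;\qquad B_1\text{ covers }M_1,N,N_1;\qquad
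B_2\text{ covers }M_2,N_0,N_1.
\]
The type of $B_0$ and $B_1$ is $\{t,x_2,x_3\}$, and that of $B_2$ is $\{t,x_1,x_3\}$. The
pencils (P1)--(P3) encode the equations, and (P4) serves to identify $\xi_2$ with $t$. The
remaining elements keep the solution regular at $t=0$.

To finish each of the six configurations, consider every family with just one member,
say the covers of $y$ of type $T$. Add a new maximal element of type $T$ that covers only
$y$. This creates no new family. Every interval of length two has either one or at least
three interior elements, so the configurations are now thick. They also satisfy the
hypothesis of Lemma~\ref{lem:comb}(2). Indeed, the elements covered by $B_i$ all cover $t$,
and any other element of rank three covers a single element.

Let $\Delta_E$ be obtained by attaching the six configurations to $\Gamma$, on disjoint sets
of new vertices. It is flag, its facets have $14$ vertices, and it is Cohen-Macaulay over
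every field. The same is true if only some of the configurations are attached, and then the
unused ridges remain free.

We also define a monomial order $\prec_E$. Give the vertices of $\Gamma$ the following
weights in $\mathbb Z[\Omega]$, where $\Omega$ is larger than every integer.
\[
\begin{array}{c|c|c|c|c|c|c}
z_i& b_3,d_3&t&d_2&c_3&b_1,d_1,b_2&x_0\\ \hline
1&90&100&160&170&\Omega^2-10&\Omega^2
\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c}
x_1&c_2&x_2&x_3&c_1&a_j\\ \hline
\Omega^2+110&\Omega^2+120&\Omega^2+\Omega&\Omega^2+2\Omega&\Omega^2+3\Omega&2\Omega^2
\end{array}
\]
Break ties by a fixed lexicographic order, and extend to the six configurations in turn as
in Theorem~\ref{thm:build}. Both $\Delta_E$ and an integer matrix defining $\prec_E$ can be
computed from $E$.

\begin{theorem}\label{thm:universal}
For every system $E$ and every field $k$, each of the following statements implies the next.
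If $k$ is infinite, they are equivalent.
\begin{enumerate}
\item $E$ is solvable over $k$.
\item $I_{\Delta_E}$ is the initial ideal of a prime ideal over $k$ for the order $\prec_E$.
\item $I_{\Delta_E}$ is the initial ideal of a prime ideal over $k$ for some monomial order.
\item $E$ is solvable over the field of rational functions in eight variables over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Put $\zeta=z_1z_2z_3$, and let $P_0$ be generated by
\[
a_jc_j-\zeta b_j,\qquad a_jd_j-\zeta^2,\qquad b_jd_j-\zeta c_j\qquad(j=1,2,3).
\]
The first terms are the leading terms. Omitting the index $j$, the only S-pairs with
non-coprime leading terms are
\begin{align*}
d(ac-\zeta b)-c(ad-\zeta^2)&=-\zeta(bd-\zeta c),\\
a(bd-\zeta c)-b(ad-\zeta^2)&=-\zeta(ac-\zeta b).
\end{align*}
So $\ini(P_0)=I_\Gamma$. Since $\zeta$ is a non-zero divisor modulo $I_\Gamma$, it is one
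modulo $P_0$. After inverting $\zeta$, the equations say that $a_j$ is a unit,
$d_j=\zeta^2/a_j$ and $b_j=a_jc_j/\zeta$. Hence $P_0$ is prime. It is contained in
$\pp_\tau$ for each of the six ridges $\tau$.

Given a solution, choose $e\in k[t]$ with $e(0)=1$ such that all $e_j=e\xi_j$ lie in $k[t]$.
The names of the elements of rank one become distinct polynomials, and each has its first
variable as leading term. Assign to each of these elements the ideal it generates. Assign to
a pencil the ideal generated by its first two members. This ideal contains the other members.
For (P3) this is the identity
\[
G_{ih}-G_{0l}+e_iX_j=e^2(\xi_l-\xi_i\xi_j-\xi_h)x_1=0,
\]
for the last two pencils of (P4) it is $A_3=X_2+e_2A_1=X_1+e_1A_2$, and the other cases are
immediate. To $N,N_0,N_1$ assign
\[
\gen{t,x_3},\qquad\gen{t,x_3+x_2},\qquad\gen{t,x_3+x_2-x_1},
\]
and to $B_0,B_1,B_2$ assign
\[
\gen{t,x_2,x_3},\qquad\gen{t,x_2-x_1,x_3},\qquad\gen{t,x_1,x_3+x_2}.
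\]
These ideals have the required initial ideals and containments.

They are also pairwise distinct. For pencils of equal type this is seen as follows. Those in
(P2) have the ideals $\gen{x_1,x_3-e_ix_2}$, and those in (P3) the ideals
$\gen{x_2-e_jx_1,\ x_3-e_1e_lx_1}$. The three of type $\{x_1,x_2\}$ contain the three
different polynomials $x_1,A_1,A_2$ with leading term $x_1$. The ideals of $M_0$ and $M_1$ are
$\gen{t,x_2}$ and $\gen{t,x_2-x_1}$.

It remains to treat the elements added to one-member families. Let $y'$ be the original member
of such a family of covers of $y$. Choose $f\in K_{y'}$ whose leading monomial is the variable
in $T_{y'}\setminus T_y$, and assign $K_y+\gen{f+1}\neq K_{y'}$ to the new member. All six
configurations now have faithful realizations. Six applications of Theorem~\ref{thm:build},
starting with $P_0$, give (2).

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4): We may assume that the order is a weight order $<$. Fix $j\in\{1,2,3\}$.
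Let $U_1$ consist of $a_j$, $b_j$ and the three configurations attached to $F$. Let $U_2$
consist of $d_j$ and the three configurations attached to $F'$. There is no edge between $U_1$
and $U_2$, and all remaining vertices are adjacent to $b_j$ and $d_j$. If a face among these
remaining vertices can be extended by an element of a configuration, then it can be extended by
the least element of that configuration. This least element is adjacent to the rest of its
configuration, and to $b_j$ or $d_j$ respectively. So Proposition~\ref{prop:sep} applies with
$v_1=b_j$ and $v_2=d_j$. The resulting monomial $\mu$ satisfies $a_j\mu\in I_{\Delta_E}$, and is
therefore divisible by $c_j$. Hence
\begin{equation}\label{eq:path}
c_j<b_jd_j\qquad(j=1,2,3).
\end{equation}

Let $z$ be the smallest of $z_1,z_2,z_3$. Theorem~\ref{thm:extract} applies to the
configurations on $F\setminus\{z\}$ and $F'\setminus\{z\}$. In each case we take for $\Delta$
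the complex $\Gamma$ with the other five configurations attached. Thus both have weakly faithful
realizations. From now on the name of an element of rank one denotes the monic generator of its
ideal. After a triangular automorphism of $k[\tau]$, the generator for each element $a\in\tau$
is the variable $a$. Families of rank one are simple, so the generators are distinct.

In every pencil the first member $g$ has some type $\{q\}$, and the others, at least two in
number, have a common type $\{p\}$. Let $f,f'$ be two of these. Then $f-f'$ is a non-zero element
of an ideal with initial ideal $\gen{p,q}$, and all its monomials are smaller than $p$. So its
leading monomial is divisible by $q$, and its remainder on division by $g$ is zero. Thus
\begin{equation}\label{eq:pencil}
q<p\qquad\text{and}\qquad f-f'=\gamma g,\quad\text{where }\gamma\ne0\text{ and }\lm(\gamma)\,q<p.
\end{equation}
In particular $q<p$ for all pairs in \eqref{eq:links}. Together with \eqref{eq:path} this gives
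\begin{equation}\label{eq:bounds}
x_3<c_1<b_1d_1<x_0^2,\qquad x_1<c_2<b_2d_2<x_0c_3<x_0b_3d_3<x_0t^2.
\end{equation}

We now work on $\tau=F\setminus\{z\}$. Let $k'$ be the field generated over $k$ by the eight
variables of $\tau$ other than $t,x_0,\dots,x_3$. The pencils (P4), (P1) and (P3) give
$x_0<x_1<x_2<x_3$. So if $p,q\in\{x_0,\dots,x_3\}$ in \eqref{eq:pencil}, then \eqref{eq:bounds}
gives $\lm(\gamma)<x_0$, and hence $\gamma\in k'[t]$. From (P1), from (P3) with $(j,l)=(0,0)$,
and from (P2), we get
\[
X_j=x_2-\epsilon_jx_1,\qquad G_{ih}=x_3-\alpha_ix_2-\beta_{ih}x_1,
\]
with coefficients in $k'[t]$. Here $\epsilon_0=\alpha_0=\beta_{i0}=0$, the $\epsilon_j$ are
distinct, and $\alpha_1\ne0$.

For $(i,j,h,l)\in E$, the difference $G_{ih}-G_{0l}$ is a multiple of $X_j$. This follows from
(P3) unless $(i,h)=(0,l)$, when it is trivial. Therefore
\[
\alpha_i\epsilon_j+\beta_{ih}=\beta_{0l}\qquad\text{for all }(i,j,h,l)\in E.
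\]
The quadruples $(i,0,l,l)$, $(i,1,0,i)$ and $(1,j,0,j)$ give $\beta_{il}=\beta_{0l}$ and
$\alpha_i\epsilon_1=\beta_{0i}=\alpha_1\epsilon_i$. Put $\xi_j=\epsilon_j/\epsilon_1$. These
elements of $k'(t)$ are distinct, with $\xi_0=0$ and $\xi_1=1$. Dividing the displayed equation
by $\alpha_1\epsilon_1$ gives $\xi_i\xi_j+\xi_h=\xi_l$.

Next we show that $t$ does not divide $\epsilon_1$, so that all $\xi_j$ lie in $\cO_{k'}$.
Otherwise $K_{M_1}=\gen{t,X_1}=\gen{t,x_2}=K_{M_0}$, and hence
\[
K_{B_0}=K_{M_0}+K_N=K_{M_1}+K_N=K_{B_1}.
\]
For $j=0,1$ write $K_{N_j}=\gen{t,x_3-f_j}$, where $f_j$ does not involve $t$ and its monomials
are smaller than $x_3$. The family $\{N,N_0,N_1\}$ is simple, so $f_0\ne f_1$. The difference
$f_0-f_1$ lies in both $K_{B_0}$ and $K_{B_2}$. Its leading monomial is divisible by neither $t$
nor $x_3$, so it is divisible by both $x_2$ and $x_1$. Then $x_1x_2<x_3$, contrary to
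\eqref{eq:bounds}.

Finally, the first two pencils of (P4) give
\[
A_1=x_1-\gamma_1x_0,\qquad A_2=x_1-\gamma_2x_0,\qquad A_3=x_2-\gamma_3x_0,
\]
with non-zero $\gamma_i\in k'[t]$. By \eqref{eq:pencil} and \eqref{eq:bounds}, $\gamma_1$ and
$\gamma_2$ have degree at most one in $t$. The other two pencils of (P4) give
$\epsilon_2\gamma_1=\gamma_3=\epsilon_1\gamma_2$, so $\xi_2=\gamma_2/\gamma_1$. Since $X_2$ lies
in $K_{M_0}=\gen{t,x_2}$, the variable $t$ divides $\epsilon_2$. Thus $\xi_2$ is non-zero and
vanishes at $t=0$, so it is a M\"obius transformation fixing $0$. The substitution
$t\mapsto\xi_2$ is therefore a $k'$-automorphism of $\cO_{k'}$. Its inverse carries
$\xi_0,\dots,\xi_n$ to a solution of $E$ over $k'$.

If $k$ is infinite, then (4) implies (1). Specialize the eight variables to values in $k$ for
which the denominators remain non-zero at $t=0$ and the $\xi_j$ remain distinct.
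\end{proof}

We can now prove the result stated in the introduction.

\begin{mainagain}
Let $k$ be any field. No algorithm decides whether a given monomial ideal $I$ in a polynomial ring
$R$ over $k$ is the initial ideal of a prime ideal of $R$ for some monomial order. This holds even
if $I$ is generated by square-free monomials of degree two and $R/I$ is Cohen-Macaulay of
dimension $14$. For these ideals the problem remains undecidable if the monomial order is part of
the input, or if the prime ideal may have coefficients in an extension field of $k$.
\end{mainagain}

\begin{proof}
Each ideal $I_{\Delta_E}$ has the stated form. Suppose an algorithm solves one of these problems.
Given a system $E$, run it on $I_{\Delta_E}$, supplying the order $\prec_E$ if an order is
required. If $E$ is solvable over $k$, the answer is yes by Theorem~\ref{thm:universal}. If the
answer is yes, the same theorem, applied to the coefficient field of the prime ideal, shows that
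$E$ is solvable over an extension field of $k$. This contradicts Proposition~\ref{prop:h10}.
\end{proof}

\section{Examples}

The first example carries out the construction of Section 2 in a small case. The second shows that
the Cohen-Macaulay hypothesis is already insufficient in dimension three. The third concerns the
role of the field.

\begin{ex}
Let $\Delta$ be the edge $\{z,p\}$, with $P=0$ and $\tau=\{p\}$. Let $\Pi$ consist of $u$ and two
elements $y_1,y_2$ of type $\{p\}$, realized by $\gen p$ and $\gen{p+1}$. Then $\Delta[\Pi]$ is the
tree with edges $zp$, $pu$, $uy_1$, $uy_2$. Adjoin to $k[z,p]$ the fractions
\[
u=\frac{p(p+1)}z,\qquad y_1=\frac{(p+1)^2}z,\qquad y_2=\frac{p^2}z
\]
in turn. They have poles along $\gen z$, $\gen{z,p}$ and $\gen{z,p+1,y_1}$ respectively. The
resulting prime ideal has the lexicographic Gr\"obner basis
\begin{gather*}
zu-p(p+1),\qquad zy_1-(p+1)^2,\qquad py_1-(p+1)u,\\
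zy_2-p^2,\qquad (p+1)y_2-pu,\qquad y_1y_2-u^2,
\end{gather*}
where $y_2>y_1>u>p>z$. Its leading monomials are the six non-edges of the tree.
\end{ex}

\begin{ex}
Start with a solid triangle. To each of its edges $\{p,q\}$ attach the following thick
configuration with ten elements. Above $u$ there are two elements of type $\{p\}$ and two of type
$\{q\}$. One element $m$ of type $\{p,q\}$ covers all four. Each of the four also has one further
cover, which covers nothing else. By Lemma~\ref{lem:comb} we obtain a square-free quadratic ideal
$I$ in $33$ variables whose quotient is Cohen-Macaulay of dimension three.

Suppose $I$ is the initial ideal of a prime ideal, over any field and for any weight order. By
Theorem~\ref{thm:extract}, the configuration on the edge opposite the smallest vertex of the
triangle has a weakly faithful realization. Say $q<p$. The two elements of type $\{q\}$ then have
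ideals $\gen{q-c}$ and $\gen{q-c'}$ with distinct constants $c,c'$. Both lie in the proper ideal
$K_m$, which is impossible. Thus Taylor's result for square-free Cohen-Macaulay ideals generated in
one degree does not extend to arbitrary codimension, whatever the order and the field.
\end{ex}

\begin{ex}
Let $E$ express the single equation $\xi_3^2+1=0$. It is solvable over $\mathbb C$, but over no field
of rational functions over $\mathbb R$. By Theorem~\ref{thm:universal}, the ideal $I_{\Delta_E}$ is
the initial ideal of a prime ideal over $\mathbb C$ and of no prime ideal over $\mathbb R$. So a field
extension, which appears in the statement of Taylor's theorem, is sometimes necessary in the problem
without radicals. If $E$ instead expresses $1\cdot1+1=0$, then $I_{\Delta_E}$ is the initial ideal of
a prime ideal over $k$ exactly when $k$ has characteristic two, although its quotient is
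Cohen-Macaulay over every field.
\end{ex}

\end{document}
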